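\documentclass[aps,prb,onecolumn,amsfonts,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Superfluid--supersolid boundary of lattice bosons in an optical cavity:
a rigorous determination at large hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground state of the two-dimensional Bose-Hubbard model with a
cavity-mediated checkerboard interaction $V$ in the thermodynamic limit. For
small $U/t$ and $V<U$ we prove that the condensate has exactly zero density
imbalance below the line $V/U=(\mu+8t)/(2\mu+8t)$ and is a supersolid above it,
up to a window of width $O(\sqrt{U/t})$. Away from this line the imbalance is
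continuous in the couplings. The main tool is an asymptotically sharp bound on
the staggered susceptibility of the gapless phase, uniform in the volume.
\end{abstract}

\maketitle

\section{Introduction}

In an optical lattice placed inside a pumped cavity, the on-site repulsion $U$
of bosons competes with an infinite-range interaction $V$ that favors a
checkerboard density pattern.\cite{landig,klinder} Besides the Mott insulator
and the superfluid (SF), the system has a density-wave insulator and a
supersolid (SS).

The phase diagram has been computed in static mean-field
theory,\cite{chen,dogra,sundar,himbert} by quantum Monte Carlo
(QMC),\cite{flottat,wang} and, by Panas, Kauch and Byczuk,\cite{panas} in bosonic
dynamical mean-field theory (B-DMFT) on the infinite square lattice. All these
methods find that the SF survives up to a positive threshold $V_c$. They differ
on what follows. The SF--SS transition is discontinuous in
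Ref.~\onlinecite{panas} and continuous in Ref.~\onlinecite{flottat}. Static
mean-field theory has a first-order line inside the SS,\cite{dogra} where those
two papers see a crossover. Each calculation relies on a local approximation or
on finite lattices.

The infinite-range term can be decoupled exactly.\cite{bogoliubov,hormann} The
threshold is then positive only if the short-range model gains at most
$O(\lambda^2)$ energy per site in a staggered potential $\lambda$. This can fail:
hard-core bosons on a half-filled chain gain $\lambda^2\ln(1/|\lambda|)$ and order
at every $V>0$. An expansion of the energy cannot decide the question, because
any error term leaves room for a small imbalance. One needs a bound on a second
derivative in a gapless phase. Reflection positivity gives susceptibility bounds
for fermions\cite{kubo} and condensation for hard-core bosons at half
filling,\cite{alssy} but is not available at finite $U$. The derivation of the
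Bogoliubov spectrum in Ref.~\onlinecite{dn} restricts the volume in terms of the
density. The recent theorems on condensation in the thermodynamic
limit\cite{openai} concern the occupation of the constant mode in dilute
three-dimensional gases. We know of no earlier proof that $V_c>0$ in the
condensed phase of this model.

Here we prove this at large hopping, and we locate $V_c$ with an error that
vanishes as $U/t\to0$. The limiting line is the one predicted by
Gross--Pitaevskii theory. What is new is that the full quantum model has a true
phase boundary there, with the thermodynamic limit taken at fixed couplings.

Section~\ref{sec:model} defines the model and derives a general inequality for
the staggered response. Section~\ref{sec:phase} gives the phase diagram, and
Sec.~\ref{sec:response} proves the susceptibility bound behind it.
Section~\ref{sec:summary} summarizes the results and their limits. The
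Appendices contain the estimates on the wave function.

\section{Model and method}\label{sec:model}

\subsection{Hamiltonian and order parameters}

We take a periodic square lattice with $N=L^2$ sites, $L$ even, and adjacency
matrix $K$. Let $s_i=1$ on sublattice $A$ and $s_i=-1$ on sublattice $B$. The
Hamiltonian of Ref.~\onlinecite{panas} is
\begin{equation}\label{HV}
\hat H_V=-t\sum_{ij}K_{ij}\hat b_i^\dagger\hat b_j-\mu\sum_i\hat n_i
+\frac U2\sum_i\hat n_i(\hat n_i-1)-\frac VN\hat D^2,
\qquad \hat D=\sum_i s_i\hat n_i .
\end{equation}
We assume $0<V<U$; for $V>U$ the energy is unbounded below. The ground-state
energy is $E_V$, and the order parameters are
\begin{equation}
\Delta n=\lim_{L\to\infty}\frac{2\langle\hat D^2\rangle^{1/2}}{N},\qquad
\phi=\lim_{\eta\downarrow0}\liminf_{L\to\infty}\frac1N\sum_i\langle\hat b_i\rangle_\eta .
\end{equation}
The first average is taken in any ground state, and statements about $\Delta n$
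refer to all accumulation points. The second is taken after adding the source
$-\eta\sum_i(\hat b_i+\hat b_i^\dagger)$. As in Ref.~\onlinecite{panas}, SF means
$\phi>0$, $\Delta n=0$, and SS means $\phi>0$, $\Delta n>0$.

Fix a compact interval $\mathcal I\subset(-4,\infty)$ and a number $v_1<1$. We
assume $\mu/t\in\mathcal I$ and $v:=V/U\le v_1$. The auxiliary estimates hold up
to $v_2=(1+v_1)/2$. In all proofs $t=1$, the number $n:=t/U$ is large, and
$L\ge n$. The filling is of order $n$. Positive constants $C,c$ depend only on
$\mathcal I$ and $v_1$ and may change from line to line.

\subsection{Bipartite lattice in a staggered field}

Let $E(\lambda,\eta)$ be the ground-state energy of
\begin{equation}
\hat H=\hat H_{V=0}-\lambda\hat D-\eta\sum_i(\hat b_i+\hat b_i^\dagger),
\qquad 0\le\eta\le\sqrt n,
\end{equation}
and put $\mu_i=\mu+\lambda s_i$. The following is the standard decoupling.

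\begin{lemma}\label{lem:dec}
There is a constant $\lambda_0$ such that
$E_V=\min_{|\lambda|\le\lambda_0}[N\lambda^2/4V+E(\lambda,0)]+O(n)$.
\end{lemma}

\begin{proof}
Bounding the hopping by the particle number gives
$E(\lambda,0)\ge-N[(|\lambda|+C)^2+C^2]/4U$. Since $v\le v_2<1$ and
$E(0,0)\le0$, the minimum over all real $\lambda$ is attained in a bounded
interval. The upper bound follows from
$-V\hat D^2/N\le N\lambda^2/4V-\lambda\hat D$.

For the lower bound, insert a smooth partition of unity
$\sum_{k\in\mathbb Z}\vartheta(\hat D/\sqrt N-k)^2=1$, with $\vartheta$ supported
in $[-1,1]$. A hop changes $\hat D$ by $2$, so the localization error is at most
$C\sum_i\langle\hat n_i\rangle/N$. This is $O(n)$, because the two interactions
together are at least $c\,U(\sum_i\hat n_i)^2/N-U\sum_i\hat n_i$ and $E_V\le0$. On
the $k$th piece, $-V\hat D^2/N\ge N\lambda^2/4V-\lambda\hat D-V$ with
$\lambda=2Vk/\sqrt N$.
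\end{proof}

From now on $|\lambda|\le\lambda_0$. The coherent state with amplitudes
$\sqrt{n\rho_i}$ has energy $n\mathcal E(\rho)$, where
\begin{equation}
\mathcal E(\rho)=-\sum_{ij}K_{ij}\sqrt{\rho_i\rho_j}
+\sum_i\Big(\tfrac12\rho_i^2-\mu_i\rho_i-2\eta n^{-1/2}\sqrt{\rho_i}\Big).
\end{equation}
The functional $\mathcal E-\frac12\sum\rho_i^2$ is convex. Hence the minimizer
$\rho_i=a_i^2$ is unique and takes one value on each sublattice. It is nonzero
since $\mu>-4$, and then positive because of the square roots. Thus
$c\le a_i\le C$, and $a_i$ is smooth in $\mu$, $\lambda$ and $\eta n^{-1/2}$. We
write $\epsilon(\lambda)=\min\mathcal E/N$ at $\eta=0$.

\begin{lemma}\label{lem:gp}
Let $\eta>0$. In the ground states of $\hat H$ and of $\hat H-\hat n_j$ (any $j$)
one has $\langle\hat n_i\rangle\le C_0n$. For $\hat H$,
\begin{equation}\label{gp}
\langle(\hat n_i-na_i^2)^2\rangle\le Cn,\qquad
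|E(\lambda,\eta)-n\min\mathcal E|\le CN .
\end{equation}
\end{lemma}

\begin{proof}
We use
\begin{equation}\label{comm}
[\hat H,\hat b_i]=\sum_jK_{ij}\hat b_j+(\mu_i-U\hat n_i)\hat b_i+\eta .
\end{equation}
In a ground state $\langle\hat b_i^\dagger[\hat H,\hat b_i]\rangle\ge0$. At a site
where $x=\langle\hat n_i\rangle$ is largest, this gives
$Ux(x-1)\le Cx+\eta\sqrt x$, so $x\le C_0n$. The same holds for $\hat H-\hat n_j$.
Next put $\rho_i=\langle\hat n_i\rangle/n$. By the Cauchy--Schwarz inequality and
strong convexity,
\[
n\min\mathcal E\ge E\ge n\mathcal E(\rho)+\frac U2\sum_i
(\mathrm{Var}\,\hat n_i-\langle\hat n_i\rangle)
\ge n\min\mathcal E+\frac U2\sum_i\langle(\hat n_i-na_i^2)^2\rangle-CN .
\]
The ground state is unique, so all sites of a sublattice contribute equally.
\end{proof}

Put $\eta_L=\sqrt n/L^2$. The density bound gives
\begin{equation}\label{source}
|E(\lambda,\eta_L)-E(\lambda,0)|\le Cn .
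\end{equation}
As usual, $e(\lambda)=\lim_LE(\lambda,0)/N$ exists and is continuous in all
parameters. By Eq.~\eqref{gp}, $|e-n\epsilon|\le C$.

\subsection{The ground state as a Markov process}

Let $\eta_L\le\eta\le\sqrt n$. The ground state of $\hat H$ is strictly positive
in the occupation basis $|X\rangle$. Put $\psi(X)=\sqrt{X!}\,\langle X|\psi\rangle$
with $X!=\prod_iX_i!$, let $|X|=\sum_i X_i$, and let $X\pm i$ denote $X$ with one
more or one fewer particle at $i$. Then
\[
(\hat b_i\psi)(X)=\psi(X+i),\qquad(\hat b_i^\dagger\psi)(X)=X_i\psi(X-i).
\]
The symbols $\Prob$, $\E$ and $\|\cdot\|_p$ refer to the probability
$\psi(X)^2/X!$. The operator $\cL F=-\psi^{-1}(\hat H-E)(F\psi)$ generates a
reversible jump process, $\cL F(X)=\sum_{X'}q(X,X')[F(X')-F(X)]$, with rates
\begin{equation}
q(X,X-i+j)=K_{ij}X_i\frac{\psi(X-i+j)}{\psi(X)},\quad
q(X,X+i)=\eta\frac{\psi(X+i)}{\psi(X)},\quad
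q(X,X-i)=\eta X_i\frac{\psi(X-i)}{\psi(X)} .
\end{equation}
Write $\delta F=F(X')-F(X)$, $\Gamma(F,G)=\sum_{X'}q\,\delta F\,\delta G$ and
$\nabla_iF(X)=F(X+i)-F(X)$. Then $\cL(FG)=F\cL G+G\cL F+\Gamma(F,G)$. The central
objects are
\begin{equation}
r_i=\frac{\psi(X+i)}{\psi(X)},\qquad
M_{ij}=r_ir_j-\frac{\psi(X+i+j)}{\psi(X)}=-r_i\nabla_ir_j,\qquad
\kappa_i=\frac{r_i(X+i)}{r_i(X)} .
\end{equation}
Thus $M_{ii}=r_i^2(1-\kappa_i)$. We will use the identity
\begin{equation}\label{shift}
\E[r_i^2F(X+i)]=\E[X_iF(X)] .
\end{equation}

\begin{lemma}\label{lem:basic}
(i) $r_i(X)^{\pm1}\le L^C(1+|X|)^2$. Moreover $\E|X|^k\le C_kL^{3k}$ and
$\E e^{k|X|}<\infty$ for all $k\ge1$.
(ii) The matrix $M(X)$ is positive definite. At fixed parameters and $L$,
$\|M(X)^{-1}\|$ is bounded by a polynomial in $|X|$.
\end{lemma}

The proof is in Appendix~\ref{app:A}. Positivity of $M$ holds because the
Bargmann function of $\psi$ is a limit of stable polynomials. Related uses of
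stability for quantum Hamiltonians appear in
Refs.~\onlinecite{rayudu,jiang,wei}.

\subsection{An inequality for the staggered response}

Let $\chi=-N^{-1}\partial_\lambda^2E(\lambda,\eta)$. The next bound is in the
spirit of the Brascamp--Lieb inequality;\cite{bl} see Ref.~\onlinecite{chenwang}
for a discrete version for equal-time variances. The treatment of the jumps
adapts the way in which Hessians of neighboring derivatives are compared in the
theory of Lorentzian polynomials.\cite{bh}

\begin{proposition}\label{prop:resp}
For real $\alpha$ put $\xi_i=1-\alpha[2(Kr)_i+\eta]/r_i$, and let
$q_{ji}(X)=q(X,X-j+i)$. Then
\begin{equation}\label{resp}
\chi\le\frac1N\sum_i\E\Big[\frac1{\kappa_i}\Big(\frac{\xi_i^2}{U}
+4\alpha^2\sum_jq_{ji}+2\alpha^2\eta r_i\Big)\Big].
\end{equation}
\end{proposition}

\begin{proof}
Let $g$ solve $-\cL g=D-\E D$, where $D=\sum_is_iX_i$. Second-order perturbation
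theory gives $N\chi=\E\,\Gamma(g,g)$. Put $W=K+\mathrm{diag}(\mu_i-UX_i)$ and
$w_i=r_i\nabla_i(g-\alpha D)$. Apply Eq.~\eqref{comm} to $\psi$, $\hat b_j\psi$
and $g\psi$, and use the product rule for $\cL$. This gives
\begin{align}
-\cL r&=Wr+\eta\mathbf 1,\label{Lr}\\
-\cL M&=WM+MW+U\,\mathrm{diag}(r_i^2\kappa_i)-\Gamma(r,r^T),\label{LM}\\
-\cL w_i&=(Ww)_i+s_i\xi_ir_i+\Gamma(r_i,g).\label{Lw}
\end{align}
In the last line we used $\nabla_iD=s_i$ and the relation $K_{ij}s_j=-s_iK_{ij}$.

For a constant vector $u$ define
\[
\mathcal Q_X(u)=2u\cdot w-u\cdot Mu,\qquad F=u\cdot r+g-\alpha D,
\qquad\text{so that}\quad\nabla_iF=(w-Mu)_i/r_i .
\]
Equations \eqref{LM} and \eqref{Lw} combine to
\begin{equation}\label{bochner}
\Gamma(g,g)=\cL\mathcal Q(u)+\Gamma(F+\alpha D,F+\alpha D)+2u\cdot W(w-Mu)
+\sum_i\big(2u_is_i\xi_ir_i-Uu_i^2r_i^2\kappa_i\big).
\end{equation}
Let $T=\max_u\mathcal Q(u)=w\cdot M^{-1}w$. Fix $X$ and evaluate
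Eq.~\eqref{bochner} at $X$ with $u=M(X)^{-1}w(X)$. The term with $W$ vanishes, and
the last sum is at most $\sum_i\xi_i^2/(U\kappa_i)$. The first two terms equal
\begin{equation}\label{jumps}
\cL T+\sum_{X'}q(X,X')\Big\{(\delta F+\alpha\,\delta D)^2-[T(X')-\mathcal Q_{X'}(u)]\Big\}.
\end{equation}

Our choice of $u$ gives $F(X+j)=F(X)$ for all $j$. For $X'=X+j$ the brace is
therefore at most $\alpha^2$. For $X'=X-i+j$ or $X'=X-i$ we have
$F(X'+i)=F(X)$, so $\delta F=-\nabla_iF(X')$. With $y=(w-Mu)(X')$, the
Cauchy--Schwarz inequality gives
\[
T(X')-\mathcal Q_{X'}(u)=y\cdot M(X')^{-1}y\ge\frac{y_i^2}{M_{ii}(X')}
=\frac{(\delta F)^2}{1-\kappa_i(X')} .
\]
Since $(x+z)^2\le x^2/(1-\kappa)+z^2/\kappa$, the brace is at most
$\alpha^2(\delta D)^2/\kappa_i(X')$. Here $(\delta D)^2=4$ for a hop and $1$ for a
removal.

Now average over $X$. The function $g\psi$ has all moments of the particle
number (Appendix~\ref{app:A}). By Lemma~\ref{lem:basic} all sums then converge
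absolutely, and $\E\cL T=0$. Exchanging $X$ and $X'$ by reversibility and using
$\kappa_i\le1$ gives Eq.~\eqref{resp}.
\end{proof}

\section{Results}

\subsection{Phase diagram and static properties}\label{sec:phase}

Define
\begin{equation}
v_c=\frac{\mu+8t}{2\mu+8t},\qquad
\theta(v)^2=\begin{cases}0,&v\le v_c,\\[2pt]
\dfrac{(\mu/t)^2}{(1-v)^2}-\dfrac{64}{(2v-1)^2},&v_c<v<1.\end{cases}
\end{equation}
For $\mu>0$ one has $\frac12<v_c<1$, and for $\mu\le0$ one has $v_c\ge1$.

\begin{theorem}\label{thm:main}
There are $C,c>0$ such that the following holds for $U/t\le c$,
$\mu/t\in\mathcal I$ and $0<v\le v_1$.
\begin{itemize}
\item[(a)] The system is condensed: $\phi^2\ge c\,t/U$.
\item[(b)] If $v\le v_c-C\sqrt{U/t}$, then $\langle\hat D^2\rangle/N$ stays
bounded as $L\to\infty$. In particular $\Delta n=0$, and the system is a SF.
\item[(c)] For all $v$, $|(U\Delta n/t)^2-\theta(v)^2|\le C\sqrt{U/t}$. If
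$v\ge v_c+C\sqrt{U/t}$, the system is a SS.
\item[(d)] Given $\delta>0$, there is $c_\delta>0$ such that in the region
$v\ge v_c+\delta$, $U/t\le c_\delta$ the limit $\Delta n$ exists and is
continuous in $(t,\mu,V)$.
\end{itemize}
\end{theorem}

The imbalance is nondecreasing in $V$, because $E_V$ is concave. So when
$v_c<v_1$ and $U/t$ is small there is a single threshold, and
\begin{equation}
V_c=U\Big[\frac{\mu+8t}{2\mu+8t}+O\big(\sqrt{U/t}\big)\Big].
\end{equation}
By (c), a jump of $\Delta n$ at $V_c$, if there is one, is at most
$C(t/U)^{3/4}$. This is a vanishing fraction of the filling. By (d), a jump of
$\Delta n$ inside the SS, of the kind found in static mean-field theory at
strong coupling,\cite{dogra} is absent in this regime away from the threshold.

The theorem also applies to the plane $\mu=0.4U$ of Ref.~\onlinecite{panas}. Fix
any $V\in(U/2,U)$. As $t/U\to\infty$ we have $v_c\to1$, so the ground state is
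an exactly uniform SF for all large $t$. At $t=0$, the configuration $(2,0)$ has
energy $0.1U-V$ per site, below the value $-0.4U$ of the model with $V=0$. By
continuity $E_0-E_V$ remains extensive at small $t$, and
$V\langle\hat D^2\rangle/N\ge E_0-E_V$ gives $\Delta n>0$. Hence every such line
of constant $V$ crosses a true ordering transition.

Parts (b) and (d) rest on the following bound, proved in
Sec.~\ref{sec:response}.

\begin{theorem}\label{thm:chi}
For $n$ large, $L\ge n$, $|\lambda|\le\lambda_0$ and $\eta=\eta_L$,
\begin{equation}
\chi\le n\big[-\epsilon''(\lambda)+Cn^{-1/2}\big].
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first solve the classical problem. Let
$\omega_v(\lambda)=\lambda^2/4v+\epsilon(\lambda)$, $S=(\rho_A+\rho_B)/2$ and
$G=\sqrt{\rho_A\rho_B}$. Minimizing over $\lambda$ before $\rho$ gives
$\lambda=v(\rho_A-\rho_B)$ and
\begin{equation}\label{SG}
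\min_\lambda\omega_v=\min_{S\ge G\ge0}
\big[(1-v)S^2-\mu S+(v-\tfrac12)G^2-4G\big].
\end{equation}
For $\mu\le0$ the minimum has $S=G$. For $\mu>0$ and $v>\frac12$, the
unconstrained minimum is at $S=\mu/(2-2v)$, $G=4/(2v-1)$. It satisfies $S\ge G$
exactly when $v\ge v_c$, with equality at $v_c$. Lowering $v$ raises the bracket
where $S>G$ and leaves it unchanged where $S=G$. Therefore
\begin{equation}\label{classical}
\min\omega_v=\epsilon(0)\quad(v\le v_c),\qquad
\frac{d}{dv}\min\omega_v=G^2-S^2=-\frac{\theta(v)^2}{4}.
\end{equation}
The function $\theta^2$ is Lipschitz on $(0,v_2]$, and $\theta^2\ge c(v-v_c)$.
For any ground state at $V$ and any $V'$, the variational principle gives
\begin{equation}\label{var}
E_{V'}\le E_V-(V'-V)\langle\hat D^2\rangle/N .
\end{equation}

(b) By Theorem~\ref{thm:chi}, the function
\begin{equation}\label{convex}
E(\lambda,\eta_L)/(nN)-\epsilon(\lambda)+Cn^{-1/2}\lambda^2
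\end{equation}
is convex. It is even in $\lambda$ by translation symmetry, so its minimum is at
$\lambda=0$. Put $v'=v+n^{-1/2}$ and $V'=v'U$, and define $v''$ by
$1/4v''=1/4v'-Cn^{-1/2}$. Then $v''\le v+C'n^{-1/2}$, which is at most
$\min(v_c,v_2)$ if the constant in (b) is large enough. By
Eq.~\eqref{classical},
\[
N\lambda^2/4V'+E(\lambda,\eta_L)-E(0,\eta_L)\ge nN[\omega_{v''}(\lambda)-\epsilon(0)]\ge0 .
\]
Lemma~\ref{lem:dec} and Eq.~\eqref{source} give $E_{V'}\ge E_0-Cn\ge E_V-Cn$. By
Eq.~\eqref{var}, $\langle\hat D^2\rangle/N\le Cn^{5/2}$, uniformly in $L$.

(c) Lemmas \ref{lem:dec} and \ref{lem:gp} give $E_V/N=n\min\omega_v+O(1)$. Use
Eq.~\eqref{var} with $V'=V\pm Un^{-1/2}$; the lower sign is needed only for
$v>v_c$. With Eq.~\eqref{classical} this gives
$4\langle\hat D^2\rangle/N^2=n^2[\theta(v)^2+O(n^{-1/2})]$. The second claim
follows from $\theta^2\ge c(v-v_c)$ and part (a), with a larger $C$.

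(d) For $v\ge v_c+\delta$, $\omega_v$ has exactly two minimizers
$\pm\lambda_*\ne0$. The function of $(\lambda,\rho_A,\rho_B)$ being minimized has
a positive definite Hessian there. Indeed, eliminating $\lambda$ leaves the
strictly convex quadratic in Eq.~\eqref{SG}, and $S,G$ are regular coordinates
where $\rho_A\neq\rho_B$. Eliminating $\rho$ instead gives
$\omega_v''(\lambda_*)>0$. By compactness, $\omega_v''$ has a positive lower bound
on a neighborhood of $\lambda_*$, uniformly in the region.

Let $\Omega(\lambda)=\lambda^2/4V+e(\lambda)$. Since $|\Omega/n-\omega_v|\le C/n$,
all nonnegative minimizers of $\Omega$ lie in this neighborhood for large $n$.
The limit of Eq.~\eqref{convex} shows that $\Omega$ is strictly convex there. So
the nonnegative minimizer $\bar\lambda$ is unique, and hence continuous in the
parameters. It follows that $\lim E_V/N=\min\Omega$ has derivative
$-\bar\lambda^2/4V^2$ in $V$. Equation \eqref{var} then gives
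$\Delta n=\bar\lambda/V$.

(a) Proposition~\ref{prop:mom} below gives
$-\partial_\eta E(\lambda,\eta)\ge2c\sqrt nN$ for $\eta_L\le\eta\le\sqrt n$. Let
$\lambda$ minimize $\Omega$, and let $E_V(\eta)$ be the energy of
Eq.~\eqref{HV} with a source. Then
\[
E_V(\eta)\le N\lambda^2/4V+E(\lambda,\eta)\le E_V-2c\sqrt nN\eta+o(N).
\]
Since $E_V\le E_V(\eta)+2\eta\sum_i\langle\hat b_i\rangle_\eta$, we obtain
$\phi\ge c\sqrt n$.
\end{proof}

\subsection{Staggered susceptibility}\label{sec:response}

The right side of Eq.~\eqref{resp} contains $1/\kappa_i$, so it is not enough to
know that $\kappa_i$ is usually close to one. The following estimates, proved in
Appendix~\ref{app:B}, control the rare configurations.

\begin{proposition}\label{prop:mom}
For $n$ large, $L\ge n$ and $\eta_L\le\eta\le\sqrt n$,
\begin{equation}
\|r_i-\sqrt n\,a_i\|_2\le C,\qquad
\|(r_i/\sqrt n)^{\pm1}\|_{12}\le C,\qquad \|X_i\|_k\le C_kn\quad(k\ge1).
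\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:chi}]
At $\eta=\eta_L$ we may replace $a_i$ by its value at $\eta=0$, with an error
$O(L^{-2})$. By Eqs.~\eqref{shift} and \eqref{gp}, Proposition~\ref{prop:mom} and
H\"older's inequality,
\[
\E\kappa_i^{-2}=\E[X_i/r_i^2]=1+O(n^{-1/2}),\qquad
\E\kappa_i^{-4}\le(\E r_i^6)^{1/2}(\E X_ir_i^{-8})^{1/2}\le C .
\]
Since $\kappa_i\le1$, both $\E(\kappa_i^{-1}-1)$ and $\E(\kappa_i^{-1}-1)^2$ are
$O(n^{-1/2})$.

Let $\alpha$ be bounded, let $j$ be a neighbor of $i$, and put
$\xi_i^0=1-8\alpha a_j/a_i$. Then $\|r_i(\xi_i-\xi_i^0)\|_2\le C$ and
$\|\xi_i\|_6\le C$. Apply H\"older's inequality with exponents $2,12,6,4$ to
$r_i(\xi_i-\xi^0_i)$, $1/r_i$, $\xi_i+\xi_i^0$ and $1/\kappa_i$. This gives
\[
\E[\xi_i^2/\kappa_i]=(\xi_i^0)^2+O(n^{-1/2}).
\]
Next, $q_{ji}=\psi^{-1}\hat b_j^\dagger\hat b_i\psi$, so
\[
\E q_{ji}=\E r_ir_j=na_Aa_B+O(n^{1/2}),\qquad
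\E q_{ji}^2=\langle\hat n_i(\hat n_j+1)\rangle=n^2a_A^2a_B^2+O(n^{3/2}).
\]
Hence $\|q_{ji}-na_Aa_B\|_2=O(n^{3/4})$ and
$\E[q_{ji}/\kappa_i]=na_Aa_B+O(n^{1/2})$. The last term of Eq.~\eqref{resp} is
$O(n/L^2)$. Altogether,
\begin{equation}\label{alpha}
\frac\chi n\le\frac12\Big(1-8\alpha\frac{a_B}{a_A}\Big)^2
+\frac12\Big(1-8\alpha\frac{a_A}{a_B}\Big)^2+16\alpha^2a_Aa_B+Cn^{-1/2}.
\end{equation}
On the other hand, the Hessian of $\mathcal E$ gives
\[
-\epsilon''=\max_{x_A,x_B}\Big[x_A-x_B-\tfrac12(x_A^2+x_B^2)-a_Aa_B\,z^2\Big],
\qquad z=\frac{x_A}{a_A^2}-\frac{x_B}{a_B^2}.
\]
Write $-z^2=\min_\alpha(16\alpha^2-8\alpha z)$. The resulting quadratic is concave
in $x$ and convex in $\alpha$, so the two extrema can be exchanged. Maximizing
over $x_A,x_B$ gives exactly the first three terms of Eq.~\eqref{alpha}. Their
minimum over $\alpha$ is thus $-\epsilon''$, and it is attained at a bounded
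$\alpha$.
\end{proof}

At $\lambda=0$ one finds $-\epsilon''=(\mu+4)/(\mu+8)=1/2v_c$, the Bogoliubov
response at wave vector $(\pi,\pi)$. The constant $-\epsilon''$ in
Theorem~\ref{thm:chi} cannot be lowered on any interval of $\lambda$, because
$e/n\to\epsilon$ uniformly.

\section{Summary}\label{sec:summary}

We have proved that the two-dimensional cavity Bose-Hubbard model has an exactly
uniform superfluid phase and a supersolid phase at large hopping. We located the
boundary between them with a relative error $O(\sqrt{U/t})$, and showed that the
imbalance is continuous in the supersolid away from that boundary. This part of
the phase diagram thus holds without a local approximation of the self-energy
and without finite-size extrapolation.

The results concern zero temperature and sufficiently small $U/t$, with
constants that we have not made explicit. They do not cover the values
$U/t\sim10$ of the B-DMFT and QMC calculations. We have bounded a possible jump
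at $V_c$ but have not excluded it.

\appendix

\section{Stability of the ground state}\label{app:A}

\emph{Proof of Lemma \ref{lem:basic}(i).} Let $x_k$ be the norm of the
$k$-particle component of $\psi$. For $k\ge CnN$, the diagonal block of
$\hat H-E$ in this sector is at least $k^2/4nN$. The source couples it to the
neighboring sectors with norm at most $\eta\sqrt{N(k+1)}$. Hence
\[
x_k\le C(nN/k)^{3/2}(x_{k-1}+x_{k+1}).
\]
So $\sup_{l\ge k}x_l$ is at least halved at each step beyond $C'nN\le C'L^3$, and
it decays faster than any exponential. This gives the moment bounds. The same
recursion, with an inhomogeneous term $O(x_k)$, applies to $g\psi$.

By the eigenvalue equation,
$\sum_{X'}q(X,X')=\langle X|\hat H|X\rangle-E\le CL^3(1+|X|)^2$. Finally,
$\eta r_i(X)=q(X,X+i)$, $\eta/r_i(X)\le q(X+i,X)$ and $\eta\ge L^{-2}$. \qed

\medskip
A polynomial is \emph{stable} if it does not vanish when all variables lie in
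the open upper half-plane. Let $\cS$ be the class of locally uniform limits of
real stable polynomials, including zero. We use the following known facts.
\begin{itemize}
\item[(F1)] $\cS$ is closed under products, differentiation, reversal of the
signs of all variables, and real affine substitutions whose linear part has
nonnegative entries. It contains $e^{xz}$ for real $x$ and $e^{-xzw}$ for $x\ge0$.
\item[(F2)] Multiplying the coefficient of $z_i^k$ by $\gamma_k$ preserves $\cS$
if $\gamma_k=e^{xk-yk^2}$ with $y>0$, or if $\gamma_k=k!\binom pk p^{-k}$ with
$p\in\mathbb N$. These are nonnegative multiplier sequences.\cite{bb}
\item[(F3)] If $\sum_Yu^YF_Y(z)$ is a stable polynomial in $(u,z)$, then
$\sum_Y(-\partial_z)^YF_Y(z)$ is stable or zero.\cite{liebsokal}
\item[(F4)] A stable polynomial with nonnegative coefficients is log-concave on
the positive orthant.\cite{bbl,bh}
\item[(F5)] A one-variable $F\in\cS$ with $F(0)=1$ has the form
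$e^{xs-ys^2}\prod_l(1+x_ls)e^{-x_ls}$, with real $x,x_l$ and $y\ge0$. If its
coefficients are nonnegative, it has the form $e^{x_0s}\prod_l(1+x_ls)$ with all
$x_l\ge0$.\cite{levin}
\end{itemize}
In the last case $F^{(k)}(0)\le F'(0)^k$. In general, if $F'(0)=0$, then
$F''(0)\le0$ and $|F(s)|\le e^{-F''(0)|s|^2/2}$ for complex $s$, because
$|(1+z)e^{-z}|\le e^{|z|^2/2}$.

\medskip
\emph{Proof of Lemma \ref{lem:basic}(ii).} Let $\Psi(z)=\sum_X\psi(X)z^X/X!$ be
the Bargmann function. Split $\hat H=\hat H_1+\hat H_2$ with
$\hat H_1=\sum_{ij}\hat b_i^\dagger(5-K)_{ij}\hat b_j-\eta\sum_i(\hat b_i+\hat b_i^\dagger)$.
Both parts are bounded below. Up to a positive constant, $e^{-\tau\hat H_1}$ maps
$F(z)$ to $e^{x\sum z_i}F(e^{-\tau(5-K)}z+x\mathbf 1)$ with
$x=\eta(1-e^{-\tau})$. The operator $e^{-\tau\hat H_2}$ is of the type (F2). Both
preserve $\cS$, and norm convergence implies locally uniform convergence. Apply
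the Trotter formula to the vacuum and let $\tau\to\infty$. This gives
$\Psi\in\cS$.

Applying the second sequence in (F2) to each variable gives stable polynomials
whose nonnegative coefficients increase to those of $\Psi$ as $p\to\infty$. The
Hessian of $\ln\partial^X\Psi$ at $0$ is $-M(X)$, so (F4) gives $M\ge0$.

Let $u$ be a unit eigenvector of $M(X)$ with eigenvalue $m_0$, and put
$F=u\cdot r$. On every configuration $\nabla_iF=-(Mu)_i/r_i$, and therefore
$(\nabla_iF)^2\le(1-\kappa_i)\,u\cdot Mu$. For $X'=X+j$ this gives
$(\delta F)^2\le m_0$. For a jump that takes a particle from $i$, write
$\delta F=[F(X'+i)-F(X)]-\nabla_iF(X')$. This gives
$(\delta F)^2\le u\cdot M(X')u+m_0/\kappa_i(X')$. Equation \eqref{LM}, which does
not require invertibility, reads
\[
U\sum_iu_i^2r_i^2\kappa_i=\sum_{X'}q\,\big[(\delta F)^2-u\cdot M(X')u+m_0\big]-2m_0\,u\cdot Wu .
\]
By part (i), the right side is at most $m_0$ times a polynomial in $|X|$, and
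the left side is at least an inverse polynomial. \qed

\medskip
For a vector $f\ge0$ with Euclidean norm $|f|$, put
$\hat b_f=\sum_if_i\hat b_i$, $\phi_f=\langle\hat b_f\rangle$ and
\begin{equation}
\sigma_f^2=\langle\hat b_f\hat b_f^\dagger\rangle-\langle\hat b_f^2\rangle
=\E[f\cdot Mf]+|f|^2 .
\end{equation}
The next lemma bounds higher moments by second moments, in the same way as
Newman's inequalities for Lee--Yang measures.\cite{newman}

\begin{lemma}\label{lem:tail}
One has $\mathrm{Var}(f\cdot r)=\langle\hat b_f^\dagger\hat b_f\rangle-\phi_f^2\le\sigma_f^2$.
For $\hat O=\hat b_f$ or $\hat b_f^\dagger$ and every integer $k\ge1$,
\begin{equation}\label{tail}
\|(\hat O-\phi_f)^k\psi\|^2\le(Ck\sigma_f^2)^k,\qquad
\Prob\Big(\frac{\hat O\psi}{\psi}\le\frac{\phi_f}{2k}\Big)
\le9\Big(\frac{Ck\sigma_f^2}{\phi_f^2}\Big)^k .
\end{equation}
\end{lemma}

\begin{proof}
For real $z,w$,
\[
\langle e^{-z\hat b_f}\psi|e^{w\hat b_f}\psi\rangle
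=\big[\Psi(\partial_\zeta-zf)\Psi(\zeta+wf)\big]_{\zeta=0}.
\]
This is an entire function by Lemma~\ref{lem:basic}(i). It belongs to $\cS$:
apply (F3) to $\Psi(-u-zf)\Psi(\zeta+wf)$, using the increasing polynomial
approximations above. Replacing $\hat b_f$ by $\hat b_f^\dagger$ multiplies it by
$e^{-zw|f|^2}$. Hence
$\Phi(z,w)=\langle e^{-z(\hat O-\phi_f)}\psi|e^{w(\hat O-\phi_f)}\psi\rangle$ is in
$\cS$.

For $0\le y\le1$, the function $s\mapsto\Phi(ys,s)$ has value $1$ and zero
derivative at $s=0$. Its second derivative there is
\[
-(1+y^2)(\phi_f^2-\langle\hat b_f^2\rangle)-2y(\|\hat O\psi\|^2-\phi_f^2).
\]
The first difference is nonnegative by (F5) at $y=0$, and the second by the
Cauchy--Schwarz inequality. Their sum is at most $\sigma_f^2$. This proves the
variance bound and gives $|\Phi(ys,s)|\le e^{\sigma_f^2|s|^2}$.

By Cauchy's estimate, the coefficient of $s^{2k}$ is at most
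$(e\sigma_f^2/k)^k$ in modulus. It is a polynomial in $y$ of degree at most $2k$.
By Chebyshev's growth bound, its coefficients are at most $C^k$ times its
maximum on $[0,1]$. The coefficient of $y^k$ is
$\pm\|(\hat O-\phi_f)^k\psi\|^2/k!^2$, which gives the first inequality.

For fixed $X$, the function $s\mapsto(e^{s\hat O}\psi)(X)$ has nonnegative
coefficients and lies in $\cS$. For $\hat b_f$ it is $\partial^X\Psi(sf)$. For
$\hat b_f^\dagger$, differentiate $e^{-sf\cdot z}\Psi(z)$ at $z=0$ and reverse the
sign of $s$. By (F5), $0\le\hat O^l\psi/\psi\le(\hat O\psi/\psi)^l$. On the event
in Eq.~\eqref{tail} we therefore have
\[
\psi^{-1}(1-\hat O/\phi_f)^k\psi\ge2-(1+1/2k)^k>1/3 .
\]
Markov's inequality finishes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:mom}}\label{app:B}

For a square $Q$ of side $R$, $1\le R\le L$, let $f$ be the uniform probability
vector on $Q$, so that $|f|=1/R$. Put $A_Q=f\cdot r$ and
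\[
Z_Q^{12}=\sum_if_i\big[(r_i/\sqrt n)^{12}+(r_i/\sqrt n)^{-12}\big],\qquad
\Theta=\max_Q\E Z_Q^{12},\qquad\Xi=\max_QR\,\sigma_f^2 .
\]
We show that $\Theta$ and $\Xi$ control each other, and then use continuity in
$\eta$.

\medskip
\emph{Step 1: $\Xi\le C\Theta^{1/2}$, and $\Xi\le C$ at $\eta=\sqrt n$.}
Put $y_i=(Mf)_i/r_i=-\nabla_iA_Q$ and
\[
\cD_Q=\sum_{\text{bonds }ij}r_ir_j(y_i-y_j)^2+\eta\sum_ir_iy_i^2 .
\]
The expectation of $\cD_Q$ is the Dirichlet form $\frac12\E\,\Gamma(A_Q,A_Q)$. By
Eq.~\eqref{comm} and Lemma~\ref{lem:gp},
\begin{equation}\label{dir}
\E\cD_Q=\langle\hat b_f^\dagger(\hat H-E)\hat b_f\rangle
\le\langle[\hat b_f^\dagger,[\hat H,\hat b_f]]\rangle
=-f\cdot Kf+\sum_if_i^2(2U\langle\hat n_i\rangle-\mu_i)\le C/R^2 .
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{mass}
f\cdot Mf=\sum_if_ir_iy_i\le(\cD_Q/\eta)^{1/2}A_Q^{1/2}/R .
\end{equation}
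At $\eta=\sqrt n$ this yields $\sigma_f^2\le C/R^2$, which is the second claim.

Let $J_Q=f\cdot Mf/A_Q^2$, and define the probability vector
$\pi_i=f_ir_i/A_Q$. Let $Q'\supset Q$ be a square of side at most $2R$, and mark
its quantities by primes. The symmetry of $M$ gives
\[
J_Q-J_{Q'}=\frac{(\pi-\pi')\cdot y}{A_Q}+\frac{(\pi-\pi')\cdot y'}{A_{Q'}} .
\]
We use the two-dimensional Sobolev--Poincar\'e inequality
$|y-\bar y|_{\ell^2(Q')}\le C\sum_{\text{bonds in }Q'}|y_i-y_j|$, where $\bar y$ is
the mean over $Q'$ and $C$ is independent of the side. The sum over bonds is at
most
\[
\cD_Q^{1/2}\Big(2\sum_{i\in Q'}r_i^{-2}\Big)^{1/2}\le C\cD_Q^{1/2}RZ_{Q'}/\sqrt n .
\]
Also $|\pi|,|\pi'|\le CZ_{Q'}^2/R$ and $1/A_Q,1/A_{Q'}\le CZ_{Q'}/\sqrt n$. Since
$\pi-\pi'$ has zero sum,
\[
|J_Q-J_{Q'}|\le Cn^{-1}Z_{Q'}^4\big(\cD_Q^{1/2}+\cD_{Q'}^{1/2}\big).
\]
For the whole lattice, Eq.~\eqref{mass} and $\eta\ge\eta_L$ give
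$J_Q\le n^{-1}Z_Q^{4}\cD_Q^{1/2}$.

Now start from any square $Q_0$ of side $R_0$, and double the side until the
whole lattice is reached; the last step may be smaller. Sum these bounds and
multiply by $A_{Q_0}^2\le nZ_{Q_0}^2$. H\"older's inequality and Eq.~\eqref{dir}
give
\[
\E[f_0\cdot Mf_0]\le C\Theta^{1/2}\sum_{k\ge0}(2^kR_0)^{-1}.
\]
This is the first claim.

\medskip
\emph{Step 2: comparison of distant sites.} We claim that there is a constant
$m\geq1$ with the following property. For $n$ large, every integer $\ell\ge1$ and
any sites $i,j$ at graph distance at most $\ell$,
\begin{equation}\label{harnack}
r_i\le e^{m\ell}r_j+\sqrt n\,\zeta,\qquad\zeta\ge0,\quad\|\zeta\|_2\le e^{-100m\ell}.
\end{equation}

Let $X(\tau)$ be the process generated by $\cL$. Let $\gamma(\tau)$ be an
independent random walk with kernel $p_\tau=e^{\tau(K-4)}$. Write $\mathbf E_{X,j}$
for the expectation with initial values $X$ and $j$. The Feynman--Kac formula for
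Eq.~\eqref{Lr} is
\[
r_j(X)=\mathbf E_{X,j}\Big[e^{\mathcal A_\ell}r_{\gamma(\ell)}(X(\ell))
+\eta\int_0^\ell e^{\mathcal A_\tau}d\tau\Big],\qquad
\mathcal A_\tau=\int_0^\tau\big(4+\mu_{\gamma(s)}-UX_{\gamma(s)}(s)\big)ds .
\]
With $I=U\int_0^\ell X_{\gamma(s)}(s)\,ds$ we have
$-C\ell-I\le\mathcal A_\tau\le C\ell$. Let $\bar r_k(X)=\mathbf E_Xr_k(X(\ell))$, so
that $\|\bar r_k\|_2\le\|r_k\|_2\le C\sqrt n$. Separating the event
$I>(C_0+1)\ell$ gives
\begin{equation}\label{twosided}
r_i\le e^{C\ell}[(p_\ell\bar r)_i+\eta],\qquad
(p_\ell\bar r)_j+\eta\le e^{C\ell}r_j+\zeta_1,
\end{equation}
where
\[
\zeta_1=e^{-n(C_0+1)\ell}\,\mathbf E_{X,j}\big[e^{nI}\big(r_{\gamma(\ell)}(X(\ell))+\eta\big)\big].
\]
Recall that $nU=1$. For a fixed walk, the operator
$F\mapsto\mathbf E_X[e^{nI}F(X(\ell))]$ is unitarily equivalent to a product of
operators $e^{-\tau(\hat H-\hat n_k-E)}$ with total time $\ell$. By
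Lemma~\ref{lem:gp}, $\hat H-\hat n_k\ge E-C_0n$. So the norm of this operator is at
most $e^{C_0n\ell}$, and $\|\zeta_1\|_2\le C\sqrt n\,e^{-n\ell}$.

Next split the power series of $e^{\ell K}$ at order $m\ell$, with $m\ge4$:
\[
(e^{\ell K})_{ik}\le2^{m\ell}(e^{\ell K/2})_{ik}+d_k,\qquad
d_k\ge0,\quad\sum_kd_k\le\sum_{l>m\ell}\frac{(4\ell)^l}{l!}\le(4e/m)^{m\ell}.
\]
A shortest path gives $(e^{\ell K/2})_{ji}\ge2^{-\ell}$, and hence
$(e^{\ell K/2})_{ik}\le2^\ell(e^{\ell K})_{jk}$. Inserting both bounds in
Eq.~\eqref{twosided} yields
\[
r_i\le e^{C\ell}2^{m\ell}r_j+\sqrt n\,\zeta,\qquad
\|\zeta\|_2\le e^{C\ell}\big[(4e/m)^{m\ell}+2^{m\ell}e^{-n\ell}\big],
\]
with $C$ independent of $m$. Choosing first $m$ and then $n$ large proves
Eq.~\eqref{harnack}.

\medskip
\emph{Step 3: $\Xi\le\sqrt n$ implies $\Theta\le C$.} By Lemmas \ref{lem:gp} and
\ref{lem:tail}, the hypothesis gives $c\sqrt n\le\langle\hat b_i\rangle\le C\sqrt n$.
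The first bound in Eq.~\eqref{tail} then gives
$\|\hat b_i^k\psi\|^2\le C_kn^k$, and hence $\|X_i\|_k\le C_kn$.

Fix a site $j$ and a square $Q\ni j$ of side $R$. Put
$A_Q^\dagger=\hat b_f^\dagger\psi/\psi$. Equation \eqref{tail} with $k=R$ gives,
for large $n$,
\begin{equation}\label{block}
\Prob\big(\min(A_Q,A_Q^\dagger)\le c\sqrt n/R\big)\le18(C/\sqrt n)^R\le e^{-200mR}.
\end{equation}
Averaging Eq.~\eqref{harnack} over $i\in Q$, with $\ell=2R$, gives
$A_Q\le e^{2mR}r_j+\sqrt n\,\zeta$ with $\|\zeta\|_2\le e^{-200mR}$. Together with
Eq.~\eqref{block},
\begin{equation}\label{low}
\Prob\big(r_j<\sqrt n/(CRe^{2mR})\big)\le Ce^{-100mR}.
\end{equation}

For the upper tail, take $X$ with $X_j\ge1$. If $i\ne j$ and $X_i\ge1$, apply
Eq.~\eqref{harnack}, with $i$ and $j$ exchanged, at $Y=X-i-j$. This gives
\begin{equation}\label{hole}
\frac{(\hat b_i^\dagger\psi)(X)}{\psi(X)}\le\frac{e^{2mR}X_i}{r_j(X-j)}+\sqrt n\,\zeta'(X),
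\qquad\zeta'(X)=\frac{X_i\,\zeta(Y)\psi(Y)}{\psi(X)} .
\end{equation}
If $i=j$ or $X_i=0$, the inequality holds with $\zeta'=0$. We also set $\zeta'=0$
when $X_j=0$. By the Cauchy--Schwarz inequality,
\[
\E\zeta'=\sum_Y\frac{\zeta(Y)\psi(Y)\psi(Y+i+j)}{Y!\,(Y_j+1)}
\le\|\zeta\|_2\,\big(\E[X_i/X_j;X_j\ge1]\big)^{1/2}\le Ce^{-200mR}.
\]
The last expectation is bounded: Eq.~\eqref{gp} gives $\Prob(X_j<cn)\le C/n$ and
therefore $\E[X_i;X_j<cn]\le C$. The moment bounds also give
$\Prob(f\cdot X>ne^{mR})\le Ce^{-200mR}$. Average Eq.~\eqref{hole} over $i\in Q$
and use Eq.~\eqref{block}. For a large enough $C$,
\[
\Prob\big(X_j\ge1,\ r_j(X-j)>CRe^{3mR}\sqrt n\big)\le CRe^{-200mR}.
\]
By Eq.~\eqref{shift}, the expectation of $X_j$ on this event equals
$\E[r_j^2;\,r_j>CRe^{3mR}\sqrt n]$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{high}
\Prob\big(r_j>CRe^{3mR}\sqrt n\big)\le Ce^{-100mR}.
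\end{equation}

Equations \eqref{low} and \eqref{high} hold for $1\le R\le L$. Up to the
thresholds with $R=L$, the contribution to $\E(r_j/\sqrt n)^{\pm12}$ is therefore
at most $C+C\sum_RR^{12}e^{36mR}e^{-100mR}\le C$. Beyond these thresholds, use the
Cauchy--Schwarz inequality and Lemma~\ref{lem:basic}(i). The remaining
contribution is at most $L^Ce^{-50mL}\le C$. Thus $\Theta\le C$.

\medskip
\emph{Step 4: continuity.} Steps 1 and 3 give a constant $C_1$ such that
$\Xi\le\sqrt n$ implies $\Xi\le C_1$, and such that $\Xi\le C_1$ at $\eta=\sqrt n$.
At fixed $L$ the ground state is isolated and nondegenerate, so $\Xi$ is
continuous in $\eta>0$. If $\sqrt n>C_1$, it follows that $\Xi\le C_1$ on all of
$[\eta_L,\sqrt n]$. Step 3 then gives the moments of $r_i^{\pm1}$ and $X_i$.
Finally, Lemma~\ref{lem:tail} gives
$\mathrm{Var}\,r_i=\langle\hat n_i\rangle-(\E r_i)^2\le C_1$, and Eq.~\eqref{gp} gives
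$\langle\hat n_i\rangle=na_i^2+O(\sqrt n)$. Hence
$\|r_i-\sqrt n\,a_i\|_2\le C$. \qed

\begin{thebibliography}{99}
\bibitem{landig} R. Landig \emph{et al.}, Nature \textbf{532}, 476 (2016).
\bibitem{klinder} J. Klinder \emph{et al.}, Phys. Rev. Lett. \textbf{115}, 230403 (2015).
\bibitem{chen} Y. Chen, Z. Yu, and H. Zhai, Phys. Rev. A \textbf{93}, 041601 (2016).
\bibitem{dogra} N. Dogra, F. Brennecke, S. D. Huber, and T. Donner, Phys. Rev. A \textbf{94}, 023632 (2016).
\bibitem{sundar} B. Sundar and E. J. Mueller, Phys. Rev. A \textbf{94}, 033631 (2016).
\bibitem{himbert} L. Himbert, C. Cormick, R. Kraus, S. Sharma, and G. Morigi, arXiv:1902.05801.
\bibitem{flottat} T. Flottat, L. de Forges de Parny, F. H\'ebert, V. G. Rousseau, and G. G. Batrouni, Phys. Rev. B \textbf{95}, 144501 (2017).
\bibitem{wang} W.-W. Wang, J. Yang, B. Capogrosso-Sansone, J.-P. Lv, and C. Zhang, arXiv:2603.07121.
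\bibitem{panas} J. Panas, A. Kauch, and K. Byczuk, arXiv:1607.00671.
\bibitem{bogoliubov} N. N. Bogoliubov, Jr., \emph{A Method for Studying Model Hamiltonians} (Pergamon, 1972).
\bibitem{hormann} M. H\"ormann, arXiv:2606.26081.
\bibitem{kubo} K. Kubo and T. Kishi, Phys. Rev. B \textbf{41}, 4866 (1990).
\bibitem{alssy} M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A \textbf{70}, 023612 (2004).
\bibitem{dn} J. Derezi\'nski and M. Napi\'orkowski, arXiv:1305.3641.
\bibitem{openai} OpenAI, \emph{Ground-state condensation in the dilute hard-sphere gas} and \emph{Quantum depletion for fixed bounded repulsive potentials}, preprints, github.com/openai/math (2026).
\bibitem{rayudu} C. Rayudu and J. Takahashi, arXiv:2607.10765.
\bibitem{jiang} W. Jiang, arXiv:2609.25037.
\bibitem{wei} D. Wei, arXiv:2609.26802.
\bibitem{bl} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. \textbf{22}, 366 (1976).
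\bibitem{chenwang} Z. Chen and S. Wang, arXiv:2609.23994.
\bibitem{bh} P. Br\"and\'en and J. Huh, Ann. Math. \textbf{192}, 821 (2020).
\bibitem{bb} J. Borcea and P. Br\"and\'en, Invent. Math. \textbf{177}, 541 (2009).
\bibitem{liebsokal} E. H. Lieb and A. D. Sokal, Commun. Math. Phys. \textbf{80}, 153 (1981).
\bibitem{bbl} J. Borcea, P. Br\"and\'en, and T. M. Liggett, J. Amer. Math. Soc. \textbf{22}, 521 (2009).
\bibitem{levin} B. Ya. Levin, \emph{Distribution of Zeros of Entire Functions} (American Mathematical Society, 1980), Chap.~VIII.
\bibitem{newman} C. M. Newman, Commun. Math. Phys. \textbf{41}, 1 (1975).
\end{thebibliography}

\end{document}
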